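\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corl}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\C{\mathbb{C}}
\def\E{\mathcal{E}}
\def\H{\mathcal{H}}
\def\K{\mathcal{K}}
\def\U{\mathcal{U}}
\def\Z{\mathbb{Z}}
\def\op{\mathrm{op}}
\def\Cl{\mathrm{Cl}}
\def\gten{\mathbin{\widehat\otimes}}
\def\bar{\overline}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Tr}{Tr}

\title[Realizing the order one condition]{Realizing the order one condition in noncommutative geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which classes in the Real $K$-homology of $A\otimes A^\op$ come from a real spectral triple that satisfies the order one condition exactly. Our main result is that all of them do if $A$ is a separable unital nuclear $C^*$-algebra, or merely a $K$-nuclear one. In the presence of Poincar\'e duality the condition can be achieved without losing finite summability or regularity. On the other hand, for the reduced $C^*$-algebra of a torsion-free cocompact lattice in $Sp(m,1)$ we construct a class that no real spectral triple represents.

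As applications we obtain real spectral triples for the duality classes of Cuntz algebras, boundaries of hyperbolic groups and $q$-deformed compact Lie groups. We also construct a gauge theory with arbitrary Dixmier--Douady class over any closed spin manifold, with spectral dimension equal to the dimension of that manifold.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Real spectral triples are the noncommutative counterparts of compact Riemannian spin manifolds \cite{C95,C96}, and each of them carries a gauge theory. Van Suijlekom \cite{Sui16} showed that this gauge theory lives on a $C^*$-bundle over the spectrum of a central subalgebra $A_J\subset A$. His description of the gauge fields depends on the {\em order one condition}
$$
[[D,a],Jb^*J^{-1}]=0,
$$
which expresses that $D$ is a differential operator of first order. The examples worked out there are Yang--Mills theory and toric noncommutative manifolds. As further cases of interest he names quantum groups and continuous trace algebras with non-zero Dixmier--Douady class. This raises the question of how many real spectral triples there are.

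The question has a precise form. A real spectral triple has a class in the Real $K$-homology of $A\otimes A^\op$. Conversely, Baaj and Julg \cite{BJ83} represent any such class by a cycle that has all the required properties except for the order one condition. That condition has been a persistent difficulty. For the Dirac operator on $SU_q(2)$ of \cite{DLSSV05} it holds only up to infinitesimals. The duality classes of Cuntz--Krieger algebras \cite{KP97} and of hyperbolic groups acting on their boundaries \cite{Eme03} are given by extensions, in which even the left and right actions commute only modulo compact operators (see also \cite{GM15,RRS19}). Dropping the condition changes the gauge theory \cite{CCS13}. An exterior product of a cycle for $A$ with a cycle for $A^\op$ does satisfy it, and a fundamental class for $SU_q(2)$ is assembled from such products in \cite{CP10}. But sums of products have an intersection form of finite rank, and they already miss the duality class of a Cuntz algebra.

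We will show that for a large class of algebras there is no obstruction at all: {\em if $A$ is separable, unital and $K$-nuclear, then every class, in every $KO$-dimension, is represented by a real spectral triple} (Theorem \ref{thm:main}). This covers all nuclear algebras, all algebras in the UCT class, and the $C^*$-algebras of groups with the Haagerup property. The idea is to move the two actions of $A$ to two auxiliary Hilbert spaces, between which the original cycle merely mediates. The new Dirac operator has the familiar form $D+\omega+J\omega J^{-1}$ of an inner perturbation, with $\omega$ an unbounded infinite matrix over $A$. The auxiliary representation comes from the work of Kasparov and Skandalis on nuclear bimodules \cite{Kas80a,Ska88}. The analytic step is related to the lifting of Kasparov products by Mesland and Rennie \cite{MR16} and to the dampening of Dirac operators in \cite{GMR19}; what we need in addition is that no connection term appears.

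The triples obtained in this way are in general not finitely summable. This cannot be avoided, since finite summability forces the existence of a trace \cite{C89}. However, a finitely summable cycle that implements Poincar\'e duality can be turned into a real spectral triple that is still finitely summable (Theorem \ref{thm:summable}). We make no claims about the finiteness and orientability axioms of \cite{C96}.

Some hypothesis on $A$ is necessary. For a torsion-free cocompact lattice in $Sp(m,1)$ we construct a class that pairs non-trivially with a Kazhdan projection, and we show that the order one condition forces this projection to act as zero (Theorem \ref{thm:T}). So the order one condition is a genuine constraint on $K$-homology, but only beyond the $K$-nuclear case.

In Section \ref{sect:appl} we turn to examples, including the two classes mentioned above. In particular, for every closed spin manifold $X$ and every $\delta\in H^3(X,\Z)$, torsion or not, we construct a real spectral triple with base space $X$ and spectral dimension $\dim X$ that represents the twisted fundamental class (Theorem \ref{thm:ct}). The homotopy groups of its gauge group are the twisted $K$-groups of $X$.

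\section{Spectral triples and Real $K$-homology}
\label{sect:st}

Throughout, $A$ is a separable unital $C^*$-algebra with the trivial grading. We identify the conjugate algebra $\bar A$ with $A^\op$ by $\bar a\leftrightarrow (a^*)^\op$ and put
$$
A^e:=A\otimes_{\max}\bar A .
$$
This is a Real $C^*$-algebra for the anti-linear involution $a\otimes\bar b\mapsto b\otimes\bar a$. Its unital representations are the Hilbert $A$-bimodules.

\begin{defn}
\label{defn:st}
A {\em real cycle} $(\A,\H,D;J)$ of $KO$-dimension $n$ on $A$ consists of
\begin{itemize}
\item a dense unital $*$-subalgebra $\A\subset A$ and a faithful unital representation of $A$ on $\H$, with a grading if $n$ is even;
\item a self-adjoint operator $D$ with compact resolvent, odd if $n$ is even, such that each $a\in\A$ preserves $\Dom D$ and $[D,a]$ is bounded;
\item an anti-unitary $J$, obeying the sign rules of \cite{C95} for dimension $n$, such that $b^0:=Jb^*J^{-1}$ commutes with $A$ for all $b\in A$.
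\end{itemize}
It is a {\em real spectral triple} if moreover
\begin{equation}
\label{eq:order-one}
[[D,a],b^0]=0;\qquad (a,b\in\A).
\end{equation}
Its {\em spectral dimension} is the infimum of all $s$ with $\Tr(1+D^2)^{-s/2}<\infty$.
\end{defn}

We write $\xi b=b^0\xi$ for the right action. As in \cite{Sui16}, the {\em base space} is the spectrum of $A_J=\{a\in A:a=a^0\}$, and the {\em gauge group} is $\U(A)/\U(A_J)$.

Let $\Cl_n$ be the complex Clifford algebra, with the Real structure for which the $\Cl_n$-linear Dirac operator of an $n$-dimensional spin manifold is Real. A real cycle has a class in Kasparov's group \cite{Kas80b}
$$
KR_n(A^e):=KKR(A^e,\Cl_n).
$$
We work with the Clifford-linear form of cycles. Thus $\H$ is a graded Hilbert $\Cl_n$-module, $D$ is odd and $\Cl_n$-linear, and $J$ is an even anti-unitary involution that commutes with $D$ and implements the Real structures. One returns to Definition \ref{defn:st} by splitting off a finite-dimensional tensor factor on which $A^e$ acts trivially \cite{C95}, \cite[Section 9.5]{GVF01}. This affects neither \eqref{eq:order-one} nor the spectral dimension.

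An {\em unbounded $(A,B)$-module} $(\E,\varphi,T)$ will always have a unital left action $\varphi$. So $T$ is an odd regular self-adjoint operator with $B$-compact resolvent, whose domain is preserved by a dense $*$-subalgebra of $A$ with bounded commutators. We need two standard results on these.

\begin{thm}[Baaj--Julg \cite{BJ83}]
\label{thm:bj}
The class of a Kasparov $(A,B)$-module with unital left action is represented by an unbounded module on the same bimodule. The dense subalgebra may be chosen to contain any given countable set, and Real modules have Real lifts. The exterior product of two unbounded modules is represented by $T_1\gten1+1\gten T_2$.
\end{thm}

(If the lift is first constructed on a larger bimodule, one compresses it by $\varphi(1)$.)

\begin{thm}[Kucerovsky \cite{Kuc97}]
\label{thm:kuc}
Let $(\E,\varphi,T)$, $(\H,\rho,D)$ and $(\E\gten_\rho\H,\varphi\otimes1,D')$ be unbounded modules. For $\zeta\in\E$ put $L_\zeta\xi=\zeta\otimes\xi$. The third module represents the Kasparov product of the first two provided that
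\begin{enumerate}
\item for homogeneous $\zeta$ in a set with dense span, $L_\zeta$ and $L_\zeta^*$ respect the domains of $D$ and $D'$, and $D'L_\zeta-(-1)^{|\zeta|}L_\zeta D$ is bounded;
\item $\Dom D'\subset\Dom(T\otimes1)$;
\item $\langle(T\otimes1)\xi,D'\xi\rangle+\langle D'\xi,(T\otimes1)\xi\rangle\geq-C\langle\xi,\xi\rangle$ on $\Dom D'$.
\end{enumerate}
\end{thm}

The proof verifies the connection and positivity conditions for the bounded transforms. It therefore applies equally to Real modules.

\section{Inner perturbations of infinite rank}
\label{sect:main}

\subsection{Moving the left action}

Let $(\E,\varphi,T)$ be an unbounded $(A,B)$-module, with $B$ unital and trivially graded. Complete $\E\gten\bar\E$ to a Hilbert $B^e$-module and put
$$
T_L=T\gten1,\qquad T_R=1\gten\bar T .
$$
These operators anticommute, and $T_L+T_R$ is self-adjoint on $\Dom T_L\cap\Dom T_R$ with $B^e$-compact resolvent. This is the last part of Theorem \ref{thm:bj}, whose proof does not depend on the choice of $C^*$-norm. The graded flip
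$$
\zeta\otimes\bar{\zeta'}\longmapsto(-1)^{|\zeta||\zeta'|}\,\zeta'\otimes\bar\zeta
$$
is a Real structure that exchanges $T_L$ and $T_R$.

\begin{defn}
The Real unbounded $(A^e,B^e)$-module $(\E\gten\bar\E,\varphi\otimes\bar\varphi,T_L+T_R)$ is called the {\em square} of $(\E,\varphi,T)$.
\end{defn}

Recall from \cite{Ska88} that $A$ is {\em $K$-nuclear} if $1_A\in KK(A,A)$ is represented on a nuclear bimodule. Every algebra that is $KK$-equivalent to a nuclear one has this property. This includes the UCT class, and hence the full and reduced $C^*$-algebras of countable groups with the Haagerup property \cite{Tu99}.

Fix a faithful unital representation $\pi$ of $A$ of infinite multiplicity on a separable Hilbert space $\H_0$. We use the following form of Voiculescu's theorem (\cite[Theorem 6]{Kas80a} for nuclear $A$, and \cite[\S1]{Ska88} in general). If $\psi$ is a unital nuclear representation of $A$ on a countably generated Hilbert $A$-module, then $\psi\oplus(\pi\otimes1)$ is unitarily equivalent, modulo $A$-compact operators, to $\pi\otimes1$ on $\H_0\otimes A$.

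\begin{prop}
\label{prop:scalar}
Let $A$ be $K$-nuclear, and let $\pi$ act diagonally on the graded space $V=\H_0\oplus\H_0$. There is an unbounded $(A,A)$-module $(V\otimes A,\pi\otimes1,T_0)$ whose square represents the identity of $KKR(A^e,A^e)$. Its dense subalgebra may be chosen to contain any given countable set.
\end{prop}
\proof
Represent $1_A$ by a Kasparov module with unital nuclear representations $\varphi_+,\varphi_-$ on its even and odd parts, and put
$$
\psi=(\varphi_+\oplus\varphi_-)^{\oplus\infty}\oplus(\pi\otimes1).
$$
Add the degenerate module that has $\psi$ in both degrees. Since $\varphi_\pm\oplus\psi\cong\psi$, this gives $1_A=[\psi,U]$. Here $[\psi,U]$ denotes the class of the module with $\psi$ in both degrees and with an operator $U$, from the even to the odd part, that is unitary and commutes with $\psi$ modulo compacts.

By the theorem just quoted we may assume that $\psi$ acts on $\H_0\otimes A$ and agrees with $\psi'=\pi\otimes1$ modulo compacts. Scalar $2\times2$ rotation matrices then commute with $\psi\oplus\psi'$ modulo compacts, so that
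$$
1_A=[\psi\oplus\psi',U\oplus1]=[\psi\oplus\psi',1\oplus U]=[\psi',U].
$$

Hence there is a Kasparov $(A,A[0,1])$-module whose fiber at $0$ is the trivially graded bimodule $A$ and whose fiber at $1$ is $(V\otimes A,\pi\otimes1)$. We may take its left action to be unital. Lift it to an unbounded module by Theorem \ref{thm:bj}, and let $T_0$ be the operator in the fiber at $1$. The operator in the fiber at $0$ is odd and therefore zero. The square of the lifted module has coefficients in $C([0,1]^2,A^e)$. Its restriction to the diagonal of $[0,1]^2$ is a Real homotopy from $(A^e,\mathrm{id},0)$ to the square of $(V\otimes A,\pi\otimes1,T_0)$.
\endproof

\subsection{Products without a connection}

The following criterion for self-adjointness will be used twice.

\begin{lma}
\label{lma:sum}
Let $P,Q$ be self-adjoint operators in a Hilbert space, and let $Q_N$ be bounded self-adjoint operators with $Q_N\xi\to Q\xi$ for all $\xi\in\Dom Q$. Suppose that for all $N$ and all $\xi\in\Dom P$,
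$$
2\,|\Real\langle P\xi,Q_N\xi\rangle|\leq\tfrac12\left(\|P\xi\|^2+\|Q_N\xi\|^2+\|\xi\|^2\right).
$$
Then $P+Q$ is self-adjoint on $\Dom P\cap\Dom Q$, and on this domain
\begin{equation}
\label{eq:elliptic}
\|P\xi\|^2+\|Q\xi\|^2\leq2\|(P+Q)\xi\|^2+\|\xi\|^2 .
\end{equation}
\end{lma}
\proof
Expanding the square gives \eqref{eq:elliptic} with $Q_N$ in place of $Q$, and hence also in the limit. Given $\eta$, put $\xi_N=(P+Q_N\pm i)^{-1}\eta$. The sequences $\xi_N$, $P\xi_N$ and $Q_N\xi_N$ are bounded. Along a subsequence they converge weakly to vectors $\xi$, $P\xi$ and $\chi$. For $\phi\in\Dom Q$ we have
$$
\langle\chi,\phi\rangle=\lim_N\langle\xi_N,Q_N\phi\rangle=\langle\xi,Q\phi\rangle ,
$$
so $\xi\in\Dom Q$ and $Q\xi=\chi$. Thus $(P+Q\pm i)\xi=\eta$. A symmetric operator for which both these maps are onto is densely defined and self-adjoint.
\endproof

In an unbounded Kasparov product one normally corrects the second operator by a connection. Such a term would spoil \eqref{eq:order-one}. We can do without it if the second operator grows slowly enough.

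\begin{prop}
\label{prop:slow}
Let $E$ be a separable unital Real $C^*$-algebra and $W$ a Real graded Hilbert space with grading $\gamma$. Let $(W\otimes E,\sigma\otimes1,T)$ be a Real unbounded $(E,E)$-module, where $\sigma$ is a representation of $E$ on $W$. Let $(\H,\rho,D_0)$ be a Real unbounded $(E,\Cl_n)$-module.

Then there is an odd increasing unbounded function $f$ such that $D=f(D_0)$ defines the same class as $D_0$, and such that
$$
D'=T\otimes_\rho1+\gamma\otimes D\qquad\text{on }\ W\otimes\H=(W\otimes E)\gten_\rho\H
$$
is self-adjoint on the intersection of the domains, has compact resolvent, and represents the Kasparov product.
\end{prop}
\proof
We abbreviate $T\otimes_\rho1$ to $T$, and likewise for other operators on $W\otimes E$. For $\lambda>0$ put
$$
F_\lambda=\arctan(D_0/\lambda),\qquad\hat F_\lambda=\gamma\otimes F_\lambda .
$$
From $\arctan t=\frac12\int_1^\infty\left((t+is)^{-1}+(t-is)^{-1}\right)ds$ we get
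\begin{equation}
\label{eq:comm}
\|[F_\lambda,\rho(e)]\|\leq\lambda^{-1}\|[D_0,\rho(e)]\|
\end{equation}
on a dense subalgebra. Since $\|F_\lambda\|\leq\pi/2$, it follows that $[F_\lambda,\rho(e)]\to0$ in norm for every $e\in E$ as $\lambda\to\infty$. Approximating by elementary tensors, we obtain the norm limits
\begin{equation}
\label{eq:limits}
\hat F_\lambda k-(-1)^{|k|}k\hat F_\lambda\to0,\qquad\hat F_\lambda L_\zeta-(-1)^{|\zeta|}L_\zeta F_\lambda\to0
\end{equation}
for homogeneous $k\in\K(W)\otimes E$ and $\zeta\in W\otimes E$.

Put $R=(1+T^2)^{-1/2}$ and $G=TR$. Both $R$ and $GR=RG$ lie in $\K(W)\otimes E$; the first is even and the second is odd. We claim that
$$
Z_\lambda:=G\hat F_\lambda R+R\hat F_\lambda G\longrightarrow0
$$
in norm. Indeed, by \eqref{eq:limits} the first term is asymptotic to $GR\hat F_\lambda$. The second is asymptotic to $\hat F_\lambda RG$, and hence to $-GR\hat F_\lambda$.

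Fix homogeneous vectors $\zeta_1,\zeta_2,\ldots$ in the domain of $T$ that have dense span in $W\otimes E$. Choose $\lambda_j\geq2^j$ so large that
\begin{equation}
\label{eq:choice}
\sum_j\|Z_{\lambda_j}\|\leq\tfrac12,\qquad\big\|\hat F_{\lambda_j}L_{\zeta_i}-(-1)^{|\zeta_i|}L_{\zeta_i}F_{\lambda_j}\big\|\leq2^{-j}\quad(i\leq j),
\end{equation}
and define $f(t)=\sum_j\arctan(t/\lambda_j)$. This function is continuous, odd, increasing and unbounded. So $D=f(D_0)$ is Real, odd and $\Cl_n$-linear with compact resolvent, and its bounded transform differs from that of $D_0$ by a compact operator. By monotone convergence, $\xi\in\Dom D$ if and only if the partial sums $\sum_{j\leq N}F_{\lambda_j}\xi$ are bounded, and they then converge to $D\xi$. The same holds for $\hat D=\gamma\otimes D$. Together with \eqref{eq:comm} this shows that $(\H,\rho,D)$ is an unbounded module.

{\em Self-adjointness.} Put $Q_N=\sum_{j\leq N}\hat F_{\lambda_j}$. Write $\xi\in\Dom T$ as $\xi=R\eta$, so that $\|\eta\|^2=\|T\xi\|^2+\|\xi\|^2$. Then
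\begin{equation}
\label{eq:cross}
\langle T\xi,Q_N\xi\rangle+\langle Q_N\xi,T\xi\rangle=\sum_{j\leq N}\langle\eta,Z_{\lambda_j}\eta\rangle .
\end{equation}
By \eqref{eq:choice}, Lemma \ref{lma:sum} applies to $P=T$ and $Q=\hat D$.

{\em Compactness.} By \eqref{eq:elliptic}, both $\|T\xi\|$ and $\|\hat D\xi\|$ are bounded on the unit ball of the graph norm of $D'$. Let $q_m$ be finite rank projections on $W$ that increase to $1$, and let $r_m$ be the spectral projection of $D$ for $[-m,m]$. Since $R\in\K(W)\otimes E$, we have $\|(1-q_m\otimes1)R\|\to0$. Moreover $\|(1-1\otimes r_m)\xi\|\leq\|\hat D\xi\|/m$. So the finite rank projections $q_m\otimes r_m$ converge to $1$ uniformly on that ball, and $D'$ has compact resolvent.

{\em The class.} The operators $\sigma(e)\otimes1$ commute with $\hat D$, so they have the same commutators with $D'$ as with $T$. It remains to check the hypotheses of Theorem \ref{thm:kuc}. For $\zeta=\zeta_i$ we have
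$$
D'L_\zeta-(-1)^{|\zeta|}L_\zeta D=L_{T\zeta}+\sum_j\big(\hat F_{\lambda_j}L_\zeta-(-1)^{|\zeta|}L_\zeta F_{\lambda_j}\big).
$$
The series converges in norm by \eqref{eq:choice}. Its partial sums and their adjoints also show that $L_\zeta$ and $L_\zeta^*$ respect the domains. This gives (1), and (2) is clear. Finally, \eqref{eq:cross} holds for the $\Cl_n$-valued inner product. Letting $N\to\infty$ we find
$$
\langle T\xi,D'\xi\rangle+\langle D'\xi,T\xi\rangle\geq2\langle T\xi,T\xi\rangle-\tfrac12\langle\eta,\eta\rangle\geq-\tfrac12\langle\xi,\xi\rangle ,
$$
which is (3).
\endproof

\subsection{The existence theorem}

\begin{thm}
\label{thm:main}
Let $A$ be a separable unital $K$-nuclear $C^*$-algebra and let $n\in\Z/8$. Every class $x\in KR_n(A^e)$ is the class of a real spectral triple $(\A,\H',D';J')$ of $KO$-dimension $n$. The algebra $\A$ may be chosen to contain any given countable subset of $A$.
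\end{thm}
\proof
By Theorem \ref{thm:bj}, the class $x$ is represented by a Real unbounded module $(\H,\rho,D_0)$ with Real structure $J$. We may assume that $\H\neq0$. Take $(V\otimes A,\pi\otimes1,T_0)$ from Proposition \ref{prop:scalar}, with dense subalgebra $\A$. Its square lives on $W\otimes A^e$, where $W=V\gten\bar V$, and its left action is $\pi\otimes\bar\pi$ on $W$. Proposition \ref{prop:slow} yields a Real unbounded module
$$
\H'=V\gten\bar V\gten\H,\qquad D'=T_L+T_R+\gamma\otimes D,\qquad J'=\mathrm{flip}\otimes J ,
$$
whose class is $1\otimes_{A^e}x=x$.

An element $a\in A$ acts on $\H'$ by $\pi(a)$ on the factor $V$, and this action is faithful. The element $b^0$ acts by $\bar{\pi(b^*)}$ on the factor $\bar V$. For $a\in\A$, the operator $\pi(a)$ commutes with $T_R$ and with $\gamma\otimes D$. Therefore
$$
[D',a]=[T_L,a].
$$
The right-hand side is the image of $[T_0,\pi(a)\otimes1]\gten1$, which acts only on the factors $V$ and $\H$. Hence it commutes with $b^0$.
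\endproof

With $\omega=T_L$ the operator reads $D'=\gamma\otimes D+\omega+J'\omega J'^{-1}$. No term quadratic in $\omega$ is needed, in contrast to the inner perturbations of \cite{CCS13}.

\begin{rem}
\label{rem:cantor}
These triples have $A_J=\C$, and one cannot prescribe a larger base space in general. Suppose that $A=A_J=C(X)$ with $X$ a Cantor set. Every projection $e\in A$ is a holomorphic function of an element of $\A$, so $[D,e]$ is bounded and commutes with $A$. Then $[D,e]=2e[D,e]$, which forces $[D,e]=0$. The index map on $K_0(A)=C(X,\Z)$ is therefore computed on $\ker D$, and is a finite combination of point evaluations. Most homomorphisms $C(X,\Z)\to\Z$ are not of this form.
\end{rem}

\section{Poincar\'e duality and summability}
\label{sect:summable}

A class $\Delta\in KK^n(A\otimes\bar A,\C)$ {\em implements Poincar\'e duality} if there is a class $\hat\Delta\in K_n(\bar A\otimes A)$ whose products with $\Delta$ are $1_A$ and, up to sign, $1_{\bar A}$ \cite{Eme03}. In this case the auxiliary module of Proposition \ref{prop:scalar} can be built from $\Delta$ itself, and no operator has to be slowed down. Recall that a cycle is {\em regular} if $\A$ and $[D,\A]$ consist of {\em smooth} operators, that is, operators in the domain of all powers of $[|D|,\cdot\,]$.

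\begin{thm}
\label{thm:summable}
Let $A$ be nuclear. Let $(\A,\H,D;J)$ be a real cycle of $KO$-dimension $n$ and spectral dimension $p$, whose complex class $\Delta$ implements Poincar\'e duality. Then there is a real spectral triple on $\A$ of $KO$-dimension $n$ with the same complex class $\Delta$. Its spectral dimension is at most $3p$ if $n$ is even and at most $3p+2$ if $n$ is odd. It is regular if the given cycle is regular.
\end{thm}
\proof
If $n$ is even, let $B=\bar A$ and let $(\H_1,D_1)$ be the given cycle, without its real structure. If $n$ is odd, let $B=\bar A\otimes C(S^1)$ and let $(\H_1,D_1)$ be its product with the Dirac operator of the circle. In both cases $(\H_1,D_1)$ is an even cycle for $A\otimes B$, and there is a class $\beta\in K_0(B\otimes A)$ with $\beta\otimes_B[D_1]=1_A$.

Represent $\beta$ by an even projection $e\in\End(\C^{k|k})\otimes B\otimes A$. We may take $e$ to be a holomorphic function of a matrix over the algebraic tensor product of the dense subalgebras. We may also assume that it contains the unit as a summand in both degrees. Put $V=\H_1\gten\C^{k|k}$, and consider on $V\gten\bar V\gten\H$ the exterior product
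$$
D_\times=D_1\gten1\gten1+1\gten\bar D_1\gten1+1\gten1\gten D .
$$
It commutes with $J'=\mathrm{flip}\otimes J$. Let $e_L$ be the projection $e$, with $B$ acting on $V$ and $A$ acting on $\H$, and let $e_R=J'e_LJ'^{-1}$. These projections commute with each other and have bounded commutators with $D_\times$. They also commute with the action of $A$ on $V$ and the action of $\bar A$ on $\bar V$.

With $P=e_Le_R$, the compression $D'=PD_\times P$ is thus a real cycle on the range of $P$. It is faithful because of the unit summands in $e$. Compression by $P$ computes the Kasparov product with $\beta\times\bar\beta$, so the class of $D'$ is $(1_A\times1_{\bar A})\otimes\Delta=\Delta$. The operator
$$
[D',a]=P\,([D_1,a]\gten1\gten1)\,P
$$
commutes with $b^0$, which acts on $\bar V$ only. This is the order one condition.

The operator $D'\oplus(1-P)D_\times(1-P)$ differs from $D_\times$ by the bounded operator $\pm[D_\times,P](2P-1)$. The bound on the spectral dimension follows, since the spectral dimension of a product is at most the sum of those of its factors. If the given cycle is regular, then so is $D_\times$ \cite{Uuy11}. In that case $P$ and $[D_\times,P]$ are smooth, and a smooth bounded perturbation does not change the algebra of smooth operators. Hence $D'$ is regular.
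\endproof

\section{An obstruction from property (T)}
\label{sect:T}

In this section $\Gamma$ is a torsion-free cocompact lattice in $G=Sp(m,1)$ with $m\geq2$, and $A=C^*_r(\Gamma)$. The group $\Gamma$ is hyperbolic and has infinite conjugacy classes and property (T) \cite{BHV08}. The canonical trace $\tau$ is the only tracial state on $A$ \cite{BCH94}, and the factor $M=L(\Gamma)$ has property (T) \cite{CJ85}.

For a finite symmetric generating set $\Sigma\subset\Gamma$ put
$$
h_0=\sum_{s\in\Sigma}|s\otimes1-1\otimes s^\op|^2\in A^e .
$$
In a bimodule we have $\langle\xi,h_0\xi\rangle=\sum_s\|s\xi s^{-1}-\xi\|^2$. By property (T), zero is isolated in the spectrum of $h_0$. The corresponding {\em Kazhdan projection} $p\in A^e$ is fixed by the Real structure. In any bimodule it projects onto the {\em central} vectors, those with $a\xi=\xi a$ for all $a\in A$. It has rank one on $\ell^2\Gamma$, and it maps to zero in $A\otimes_{\min}\bar A$. Skandalis used these facts to show that $A$ is not $K$-nuclear \cite{Ska88}. We first show that $K$-homology detects $p$.

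\begin{prop}
\label{prop:pairing}
There is a class $x_0\in KK(A^e,\C)$ whose index pairing with $[p]$ equals $1$.
\end{prop}
\proof
Let $N=C(\partial\Gamma)\rtimes\Gamma$, a nuclear algebra, and let $i:A\to N$ be the inclusion. There is a homomorphism from $N\otimes\bar N$ to the Calkin algebra of $\ell^2\Gamma$ that extends the left and right regular representations \cite[Section 4]{Eme03}. It defines a semisplit extension, with class $\Delta\in KK^1(N\otimes\bar N,\C)$. Pull this back to a semisplit extension
$$
0\to\K(\ell^2\Gamma)\to E\to A\otimes_{\min}\bar A\to0 ,
$$
with class $\Delta_0=(i\otimes\bar i)^*\Delta$. The bimodule $\ell^2\Gamma$ lifts the quotient map $q:A^e\to A\otimes_{\min}\bar A$ to a homomorphism $A^e\to E$. Consequently $q^*\Delta_0=0$. This lift sends $p$ to a rank one projection in $\K(\ell^2\Gamma)$.

We claim that $\Delta_0=0$. Kasparov's element $\gamma\in KK^\Gamma(\C,\C)$ factors through the algebra of Clifford sections on the symmetric space of $G$, on which $\Gamma$ acts properly \cite[Section 5]{Kas88}. Its reduced descent is therefore a product
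$$
\gamma_r=\alpha\otimes_C\beta\in KK(A,A),\qquad\alpha\in KK(A,C),\quad\beta\in KK(C,A),
$$
with $C$ nuclear. Since $C\otimes_{\min}\bar A=C\otimes_{\max}\bar A$, we can form
$$
s=(\alpha\otimes_{\min}1)\otimes(\beta\otimes_{\max}1)\in KK(A\otimes_{\min}\bar A,A^e),
$$
and $s\otimes[q]=\gamma_r\otimes_{\min}1$.

Now $\partial\Gamma=G/P$ with $P$ a minimal parabolic subgroup, which is amenable. The element $\gamma$ of $G$ restricts to $1$ on $P$, and induction gives $\gamma\otimes1_{C(G/P)}=1$ \cite[Sections 3 and 5]{Kas88}. By descent, $\gamma_r\otimes[i]=[i]$. Therefore
$$
\Delta_0=(\gamma_r\otimes_{\min}1)\otimes\Delta_0=s\otimes q^*\Delta_0=0 .
$$

By the six-term exact sequence, the generator of $KK(\K(\ell^2\Gamma),\C)$ extends to a class in $KK(E,\C)$. Its pull-back to $A^e$ is the required $x_0$.
\endproof

For the second step we use a theorem of Peterson \cite[Theorem 3.2]{Pet09}. Let $M_0\subset M$ be a weakly dense unital $*$-subalgebra of countable dimension. Suppose that it contains finitely many elements $a_s$ such that, for some $c>0$,
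\begin{equation}
\label{eq:non-gamma}
\sum_s\|a_s\xi-\xi a_s\|^2\geq c\|\xi\|^2\qquad\text{for all }\xi\in L^2(M)\ominus\C .
\end{equation}
Then every derivation from $M_0$ to a normal Hilbert $M$-bimodule that is closable on $L^2(M)$ is inner.

\begin{prop}
\label{prop:no-central}
In every real spectral triple on $A$, the projection $p$ acts as zero.
\end{prop}
\proof
We may enlarge $\A$ so that it is closed under holomorphic functional calculus. Choose $a_s\in\A$ close to the generators $s\in\Sigma$, and put $h=\sum_s|a_s\otimes1-1\otimes a_s^\op|^2$. Then $hp=0$, and $h\geq c(1-p)$ for some $c>0$ because $h$ is close to $h_0$. This has two consequences. First, the $a_s$ satisfy \eqref{eq:non-gamma}. Second, $p$ is a holomorphic function of $h$, so it preserves $\Dom D$.

Suppose that $p$ is non-zero on $\H$. Then there is a central unit vector $\xi\in\Dom D$. Its vector state is a trace, so it equals $\tau$. Put $\eta=D\xi$. Let $z_l$ and $z_r$ be the projections onto the largest subspaces on which the left and the right action, respectively, extend normally to $M$. They lie in the centers of the von Neumann algebras generated by these actions, and they fix $\xi$. By \eqref{eq:order-one}, $z_r$ commutes with $[D,a]$ and $z_l$ commutes with $[D,a^0]$. It follows that
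$$
\partial a:=z_l[D,a]\xi
$$
defines a derivation from $\A$ to the normal $M$-bimodule $\H_1=z_lz_r\H$.

We have $D(a\xi)=[D,a]\xi+a\eta=[D,a^0]\xi+\eta a$. Apply $z_l$ to the first expression and $1-z_l$ to the second, to obtain
\begin{equation}
\label{eq:D-central}
D(a\xi)=\partial a+a\,z_l\eta+(1-z_l)\eta\,a .
\end{equation}

Let $a_j\in\A$ be self-adjoint with $\|a_j\|_2\to0$ and $\partial a_j\to\zeta$. We show that $\zeta=0$. Put $r_j=(a_j+i)^{-1}$ and $b_j=r_j+i=ia_jr_j$. The $b_j$ are bounded in norm and $\|b_j\|_2\to0$, so they tend to zero strongly in every normal representation. Hence
$$
\partial b_j=-r_j(\partial a_j)r_j\to\zeta,\qquad b_jz_l\eta\to0 .
$$
By \eqref{eq:D-central} the sequence $D(b_j\xi)$ is bounded. As $b_j\xi\to0$, it tends to zero weakly. Applying $z_l$ to \eqref{eq:D-central} now gives $\zeta=0$.

Taking real and imaginary parts, we see that the derivation
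$$
a\longmapsto\big(\partial a,\bar{\partial(a^*)}\big)\in\H_1\oplus\bar\H_1
$$
is closable. Let $M_0\subset\A$ be a norm dense unital $*$-subalgebra of countable dimension that contains the $a_s$. By Peterson's theorem the derivation is inner on $M_0$. Equation \eqref{eq:D-central} then gives $\|D(a\xi)\|\leq C\|a\|$ for all $a\in M_0$. Since $D$ has compact resolvent, the set $\{a\xi:a\in M_0,\ \|a\|\leq1\}$ has compact closure. But this closure contains the infinite orthonormal set $\{g\xi:g\in\Gamma\}$, a contradiction.
\endproof

\begin{thm}
\label{thm:T}
Let $\Gamma$ be a torsion-free cocompact lattice in $Sp(m,1)$ with $m\geq2$, and let $A=C^*_r(\Gamma)$. There is a class in $KR_0(A^e)$ that is not the class of a real spectral triple, for any choice of dense subalgebra.
\end{thm}
\proof
Take the direct sum of a cycle for $x_0$ and its conjugate, with $J$ exchanging the summands. This defines a class in $KR_0(A^e)$. Since $p$ is fixed by the Real structure, its pairing with $[p]$ is $2$ by Proposition \ref{prop:pairing}. For a real spectral triple that pairing is zero by Proposition \ref{prop:no-central}.
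\endproof

\section{Applications}
\label{sect:appl}

\subsection{Poincar\'e duality algebras}

\begin{corl}
\label{corl:kk}
Let $A$ be a separable unital $C^*$-algebra that is $KK$-equivalent to $C(X)$, where $X$ is a closed spin manifold of dimension $n$. Then $A$ carries a real spectral triple of $KO$-dimension $n$ that implements Poincar\'e duality.
\end{corl}
\proof
Represent the equivalence $y$ by an unbounded module. Its square is a class in $KKR(A^e,C(X)^e)$ with underlying complex class $y\times\bar y$. The product of this square with the class of the canonical triple of $X$ is a Real class that implements Poincar\'e duality. Since $A$ is $K$-nuclear, Theorem \ref{thm:main} applies.
\endproof

\begin{ex}
Let $G_q$ be the $q$-deformation of a simply connected semisimple compact Lie group $G$. There is a unit-preserving $KK$-equivalence between $C(G_q)$ and $C(G)$, under which the Dirac operator of Neshveyev and Tuset corresponds to the classical one \cite{NT11}. So $C(G_q)$ carries a real spectral triple of $KO$-dimension $\dim G$ that implements Poincar\'e duality and restricts to the class of their operator in the $K$-homology of $C(G_q)$. We do not claim that it is equivariant.
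\end{ex}

\begin{ex}
The duality class of the Cuntz algebra $\mathcal O_k$ is given by the left and right creation operators on the full Fock space, taken modulo compacts \cite{KP97}. Reversal of words, combined with complex conjugation, exchanges the two actions. The extension is therefore Real, and Theorem \ref{thm:main} represents its class by a real spectral triple of odd $KO$-dimension. For $k\geq3$ this class is non-zero. It is not a sum of exterior products, because $K^0(\mathcal O_k)=0$ and so all such products are even.
\end{ex}

\begin{ex}
Let $\Gamma$ be a non-elementary torsion-free hyperbolic group whose boundary admits a continuous self-map without fixed points. Emerson's extension, used in Proposition \ref{prop:pairing}, implements Poincar\'e duality for $C(\partial\Gamma)\rtimes\Gamma$ \cite{Eme03}. It is Real for the anti-unitary $\delta_g\mapsto\delta_{g^{-1}}$ on $\ell^2\Gamma$. Hence it too is represented by a real spectral triple.
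\end{ex}

\subsection{Continuous trace algebras}

Let $X$ be a closed spin manifold of dimension $n$ and let $\delta\in H^3(X,\Z)$. Let $B$ be the stable continuous trace algebra with spectrum $X$ and Dixmier--Douady class $\delta$. A unital continuous trace algebra has a torsion class, so we work with the fiberwise unitization
$$
A=C(X)+B .
$$
We now want the base space to be $X$. By Remark \ref{rem:cantor} this calls for a separate construction.

The algebra $I=B\otimes_{C(X)}\bar B$ consists of the compact operators on the bundle of Hilbert--Schmidt operators associated to $B$. The Dirac operator twisted by this bundle defines the {\em twisted fundamental class} of $I$, whose pull-back to $B\otimes\bar B$ implements Poincar\'e duality in twisted $K$-theory \cite{BMRS08,Tu09}. This operator does not give a spectral triple: its resolvent is not compact, even after multiplication by an element of $B$. We repair this by an inner perturbation of the same shape as before.

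\begin{thm}
\label{thm:ct}
For every $\delta\in H^3(X,\Z)$ there is a real spectral triple $(\A,\H,D;J)$ on $A$, of $KO$-dimension $n$, with the following properties.
\begin{enumerate}
\item $A_J=C(X)$, and $[D,f]$ is Clifford multiplication by $df$ for all $f\in C^\infty(X)$.
\item Its spectral dimension is $n$.
\item Its class restricts to the twisted fundamental class of $I$.
\end{enumerate}
\end{thm}
\proof
{\em The bundles.} The class $\delta$ is represented on a finite good cover by norm-smooth maps $g_{\alpha\beta}$ into the unitary group of $\H_0$ that form a cocycle up to scalars. This is the classification of principal bundles for the projective unitary group in the norm topology, combined with smoothing \cite{MW09}. Let $B_0$ be the section algebra of the associated bundle of compact operators, so that $B=B_0\otimes\K(\ell^2)$. Using a partition of unity, choose norm-smooth local unitary connections that are compatible up to scalar one-forms.

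Put $L=\ell^2\otimes\C^{2|1}$ and $V=\H_0\otimes L$. The scalar ambiguities cancel on $V\gten\bar V$. These spaces therefore form a graded Hilbert bundle $W$ with a unitary connection $\nabla$, for which the graded flip is parallel. Let $\H$ be the space of $L^2$-sections of $W$ tensored with the $\Cl_n$-linear spinor bundle. Let $J$ be the flip tensored with the real structure of the spinors, and let $S=\sum_ic(e_i)\nabla_i$ be the twisted Dirac operator, which is self-adjoint on the first Sobolev space. The algebra $A$ acts faithfully on the factor $V$, and its right action is on $\bar V$.

{\em The vertical operator.} Choose smooth positive sections $k_1,k_2,\ldots\in B_0$ of rank at most one whose ranges span a dense subspace of every fiber. For instance, multiply constant rank one projections in the charts by cut-off functions. For sufficiently small $c_j>0$, the section $k=\sum_jc_jk_j$ is smooth, injective in every fiber, and satisfies
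$$
\|k\|\leq1,\qquad\|\nabla k\|\leq\frac1{2n},\qquad\sum_{i>j}c_i\|k_i\|\leq2^{-j}.
$$
In particular, $k(x)^{-1}$ has $O(\log\lambda)$ eigenvalues below $\lambda$, uniformly in $x$.

The even and odd parts of $L$ are both infinite-dimensional. Enumerate their standard basis vectors as $v_j^+$ and $v_j^-$ with $j\geq0$, and define an odd self-adjoint operator by $mv_j^\pm=2^jv_j^\mp$. Put
$$
T_0=k^{-1}\otimes m,\qquad T_L=T_0\gten1,\qquad T_R=1\gten\bar T_0,\qquad D=S+T_L+T_R .
$$

{\em Self-adjointness.} Let $T_{L,N}$ and $T_{R,N}$ be obtained by replacing $k$ with $k_N=k+1/N$, and $m$ with the operator $m_N$ that has weights $\min(2^j,N)$. Their sum $Q_N$ is a smooth bounded bundle map, and it converges to $T_L+T_R$ on the domain of the latter. We have
$$
SQ_N+Q_NS=\sum_ic(e_i)\nabla_iQ_N,\qquad\nabla_i(k_N^{-1}\otimes m_N)=-k_N^{-1}(\nabla_ik)k_N^{-1}\otimes m_N .
$$
Since $|m_N|\geq1$, it follows that for $\xi\in\Dom S$,
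$$
2\,|\Real\langle S\xi,Q_N\xi\rangle|\leq n\|\nabla k\|\left(\|T_{L,N}\xi\|^2+\|T_{R,N}\xi\|^2\right)\leq\tfrac12\|Q_N\xi\|^2 .
$$
By Lemma \ref{lma:sum}, $D$ is self-adjoint on the intersection of the three domains, and
\begin{equation}
\label{eq:ct-estimate}
\|S\xi\|^2+\|T_L\xi\|^2+\|T_R\xi\|^2\leq2\|D\xi\|^2+\|\xi\|^2 .
\end{equation}

{\em The algebra.} Let $\B$ be the span of the elements $kbk\otimes e_{ij}$, where $b\in B_0$ is smooth and the $e_{ij}$ are the matrix units of $\K(\ell^2)$. This is a dense $*$-subalgebra of $B$, and $T_0a$ is bounded for every $a\in\B$. Put $\A=C^\infty(X)+\B$. For $a\in\A$,
$$
[D,a]=\sum_ic(e_i)\nabla_ia+[T_L,a]
$$
is a bounded bundle map that commutes with the right action on $\bar V$. This gives the order one condition and the second part of (1). An element of $A_J$ acts in each fiber both on $V$ alone and on $\bar V$ alone. It is therefore scalar in each fiber, so $A_J=C(X)$.

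{\em The spectral dimension.} Let $E_\lambda$ be the spectral subspace of $D$ for $[-\lambda,\lambda]$, with $\lambda\geq2$, and let $\xi\in E_\lambda$ be a unit vector. By \eqref{eq:ct-estimate}, the vectors $S\xi$, $T_L\xi$ and $T_R\xi$ have norm at most $2\lambda$. Let $P(x)$ be the projection of $W_x$ onto the subspace where $|T_L|\leq16\lambda$ and $|T_R|\leq16\lambda$. Its rank is $O((\log\lambda)^4)$, uniformly in $x$, and $\|(1-P)\xi\|\leq\frac14$.

Choose a smooth isometric embedding $\iota$ of $W$ into a trivial Hilbert bundle. The untwisted Dirac operator $D_X$ then satisfies $\|D_X\iota\xi\|\leq2\lambda+C$, with $C$ independent of $\lambda$. If $\Pi$ is its spectral projection for $|D_X|\leq4(2\lambda+C)$, then $\|(1-\Pi)\iota\xi\|\leq\frac14$. Hence $\|P\iota^*\Pi\iota\xi\|\geq\frac12$.

Let $\psi_j$ be the orthonormal eigenspinors of $D_X$ in this spectral range. There are $O(\lambda^n)$ of them by Weyl's law. Taking the Hilbert--Schmidt norm, we find
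$$
\dim E_\lambda\leq4\|P\iota^*\Pi\|_2^2=4\sum_j\int_X|\psi_j(x)|^2\operatorname{rank}P(x)\,dx=O\big(\lambda^n(\log\lambda)^4\big).
$$
So $D$ has compact resolvent and spectral dimension at most $n$.

Conversely, choose $a,b\in\B$ and a smooth section $\psi$ such that $ab^0\psi$ vanishes nowhere on some closed ball in $X$. Use the sections $f\,ab^0\psi$, with $f$ supported in that ball, as test vectors. Comparison with the Dirichlet Laplacian by the min--max principle gives $\dim E_\lambda\geq c\lambda^n$ for large $\lambda$. This proves (2).

{\em The class.} The operator $S$ defines a cycle for $I$. It is the Dirac operator twisted by the Hilbert--Schmidt bundle and by the constant Real space $\C^{2|1}\gten\bar{\C^{2|1}}$, which has graded dimension $1$. So $S$ represents the twisted fundamental class. The elements $e=ab^0$ with $a,b\in\B$ span a dense subspace of $I$, and for each of them
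$$
De-eS=[S,e]+(T_L+T_R)e
$$
is bounded. Let $F_D$ and $F_S$ be the bounded transforms. The integral formula of \cite{BJ83} expresses $F_De-eF_S$ as a norm convergent integral of operators that contain a resolvent of $D$ as a factor, so it is compact. Since $[F_S,e]$ is compact as well, so is $(F_D-F_S)e$. This proves (3).
\endproof

\begin{corl}
The gauge group of this real spectral triple is the group of continuous sections of the $\delta$-twisted bundle over $X$ whose fiber is the group of unitaries in $1+\K$. Its homotopy groups are
$$
\pi_j\big(\U(A)/\U(A_J)\big)\cong K^{j+1}(X,\delta);\qquad(j\geq0).
$$
\end{corl}
\proof
The quotient map $A\to C(X)$ is split by the central inclusion of $A_J=C(X)$. Hence $\U(A)/\U(A_J)$ is the group of unitaries in $1+B$. Since $B$ is stable, its $j$th homotopy group is $K_{j+1}(B)$.
\endproof

Unlike in \cite{Sui16}, this description of the gauge group by sections does not require $X$ to be simply connected.

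\section{Outlook}

For a general algebra, the classes of real spectral triples form a subgroup of $KR_n(A^e)$. It is the whole group in the $K$-nuclear case and a proper subgroup in the situation of Theorem \ref{thm:T}. We do not know how to describe it in general. The class in Theorem \ref{thm:T} does not come from $A\otimes_{\min}\bar A$, and one may ask whether this is the only obstruction.

A second problem is to prescribe the base space. Theorem \ref{thm:ct} does so for continuous trace algebras over spin manifolds, while Remark \ref{rem:cantor} shows that it can be impossible over other spaces. It would be interesting to know which $C^*$-bundles over a spin manifold carry a real spectral triple that lifts the Dirac operator, in particular among the $KK$-fibrations proposed in \cite{Sui16}.

Finally, we have obtained regularity only in the setting of Theorem \ref{thm:summable}. Whether it can be added to the conclusion of Theorem \ref{thm:main} remains open.

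\begin{thebibliography}{DLSSV05}

\bibitem[BJ83]{BJ83} S.~Baaj and P.~Julg. Th\'eorie bivariante de Kasparov et op\'erateurs non born\'es dans les $C^*$-modules hilbertiens. {\em C. R. Acad. Sci. Paris} 296 (1983), 875--878.

\bibitem[BCH94]{BCH94} M.~Bekka, M.~Cowling and P.~de~la Harpe. Some groups whose reduced $C^*$-algebra is simple. {\em Publ. Math. IH\'ES} 80 (1994), 117--134.

\bibitem[BHV08]{BHV08} B.~Bekka, P.~de~la Harpe and A.~Valette. {\em Kazhdan's Property (T)}. Cambridge University Press, 2008.

\bibitem[BMRS08]{BMRS08} J.~Brodzki, V.~Mathai, J.~Rosenberg and R.~J. Szabo. D-branes, RR-fields and duality on noncommutative manifolds. {\em Commun. Math. Phys.} 277 (2008), 643--706.

\bibitem[CP10]{CP10} P.~S. Chakraborty and A.~Pal. Equivariant spectral triples and Poincar\'e duality for $SU_q(2)$. {\em Trans. Amer. Math. Soc.} 362 (2010). arXiv:math/0211367.

\bibitem[CCS13]{CCS13} A.~H. Chamseddine, A.~Connes and W.~D. van Suijlekom. Inner fluctuations in noncommutative geometry without the first order condition. {\em J. Geom. Phys.} 73 (2013), 222--234.

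\bibitem[C89]{C89} A.~Connes. Compact metric spaces, Fredholm modules, and hyperfiniteness. {\em Ergodic Theory Dynam. Systems} 9 (1989), 207--220.

\bibitem[C95]{C95} A.~Connes. Noncommutative geometry and reality. {\em J. Math. Phys.} 36 (1995), 6194--6231.

\bibitem[C96]{C96} A.~Connes. Gravity coupled with matter and the foundation of non-commutative geometry. {\em Commun. Math. Phys.} 182 (1996), 155--176.

\bibitem[CJ85]{CJ85} A.~Connes and V.~Jones. Property T for von Neumann algebras. {\em Bull. London Math. Soc.} 17 (1985), 57--62.

\bibitem[DLSSV05]{DLSSV05} L.~D\k{a}browski, G.~Landi, A.~Sitarz, W.~van Suijlekom and J.~C. V\'arilly. The Dirac operator on $SU_q(2)$. {\em Commun. Math. Phys.} 259 (2005), 729--759.

\bibitem[Eme03]{Eme03} H.~Emerson. Noncommutative Poincar\'e duality for boundary actions of hyperbolic groups. {\em J. Reine Angew. Math.} 564 (2003), 1--33.

\bibitem[GM15]{GM15} M.~Goffeng and B.~Mesland. Spectral triples and finite summability on Cuntz--Krieger algebras. {\em Doc. Math.} 20 (2015), 89--170.

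\bibitem[GMR19]{GMR19} M.~Goffeng, B.~Mesland and A.~Rennie. Untwisting twisted spectral triples. arXiv:1903.02463.

\bibitem[GVF01]{GVF01} J.~M. Gracia-Bond\'ia, J.~C. V\'arilly and H.~Figueroa. {\em Elements of Noncommutative Geometry}. Birkh\"auser, 2001.

\bibitem[KP97]{KP97} J.~Kaminker and I.~Putnam. $K$-theoretic duality for shifts of finite type. {\em Commun. Math. Phys.} 187 (1997), 509--522.

\bibitem[Kas80a]{Kas80a} G.~G. Kasparov. Hilbert $C^*$-modules: theorems of Stinespring and Voiculescu. {\em J. Operator Theory} 4 (1980), 133--150.

\bibitem[Kas80b]{Kas80b} G.~G. Kasparov. The operator $K$-functor and extensions of $C^*$-algebras. {\em Izv. Akad. Nauk SSSR Ser. Mat.} 44 (1980), 571--636.

\bibitem[Kas88]{Kas88} G.~G. Kasparov. Equivariant $KK$-theory and the Novikov conjecture. {\em Invent. Math.} 91 (1988), 147--201.

\bibitem[Kuc97]{Kuc97} D.~Kucerovsky. The $KK$-product of unbounded modules. {\em $K$-Theory} 11 (1997), 17--34.

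\bibitem[MR16]{MR16} B.~Mesland and A.~Rennie. Nonunital spectral triples and metric completeness in unbounded $KK$-theory. {\em J. Funct. Anal.} 271 (2016), 2460--2538.

\bibitem[MW09]{MW09} C.~M\"uller and C.~Wockel. Equivalences of smooth and continuous principal bundles with infinite-dimensional structure group. {\em Adv. Geom.} 9 (2009), 605--626.

\bibitem[NT11]{NT11} S.~Neshveyev and L.~Tuset. $K$-homology class of the Dirac operator on a compact quantum group. {\em Doc. Math.} 16 (2011). arXiv:1102.0248.

\bibitem[Pet09]{Pet09} J.~Peterson. A 1-cohomology characterization of property (T) in von Neumann algebras. {\em Pacific J. Math.} 243 (2009), 181--199.

\bibitem[RRS19]{RRS19} A.~Rennie, D.~Robertson and A.~Sims. Poincar\'e duality for Cuntz--Pimsner algebras. {\em Adv. Math.} 347 (2019). arXiv:1804.08114.

\bibitem[Ska88]{Ska88} G.~Skandalis. Une notion de nucl\'earit\'e en $K$-th\'eorie (d'apr\`es J.~Cuntz). {\em $K$-Theory} 1 (1988), 549--573.

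\bibitem[Sui16]{Sui16} W.~D. van Suijlekom. Localizing gauge theories from noncommutative geometry. {\em Adv. Math.} 290 (2016). arXiv:1411.6482.

\bibitem[Tu99]{Tu99} J.-L. Tu. La conjecture de Baum--Connes pour les feuilletages moyennables. {\em $K$-Theory} 17 (1999), 215--264.

\bibitem[Tu09]{Tu09} J.-L. Tu. Twisted $K$-theory and Poincar\'e duality. {\em Trans. Amer. Math. Soc.} 361 (2009), 1269--1278.

\bibitem[Uuy11]{Uuy11} O.~Uuye. Pseudo-differential operators and regularity of spectral triples. In {\em Perspectives on Noncommutative Geometry}, Fields Inst. Commun. 61 (2011), 153--163.

\end{thebibliography}

\end{document}
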